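\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathbb M}
\newcommand{\G}{\mathbb G}
\newcommand{\FF}{\mathcal F}
\newcommand{\HH}{\mathcal H}
\newcommand{\II}{\mathcal I}
\newcommand{\cS}{\mathcal S}
\newcommand{\XXX}{\mathfrak X}
\newcommand{\ov}{\overline}
\newcommand{\ve}{\varepsilon}

\title{Partial symmetry, weight spaces and Renner monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Everitt and Fountain that compares
the Renner monoid of a reductive monoid with a reflection monoid. The proof
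needs the structure theory of neither inverse semigroups nor reductive
monoids, and it extends the theorem to monoids without a zero.
\end{abstract}

\section*{Introduction}

A matrix with at most one non-zero entry in each row and column can be read
as a set of instructions for the coordinate axes: some are annihilated, and
the rest are carried to other axes. Two such matrices give the same
instructions exactly when they differ by an invertible diagonal factor.
Nothing more is needed to identify the Renner monoid of $M_n(k)$ with the
symmetric inverse monoid $\II_n$.

Everitt and Fountain \cite[\S7]{EF} found what becomes of this for any
reductive monoid with zero. The Weyl group preserves a polyhedral cone
$\sigma$, and its restrictions to the faces of $\sigma$ form a copy of the
Renner monoid. Its restrictions to the intersections of the linear spans of
the faces form a \emph{reflection monoid}. The second monoid maps onto the
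first, bijectively if and only if $\sigma$ is simplicial.

Their proof assembles the maps from separate maps on units and on
idempotents, by two applications of a criterion for factorizable inverse
monoids. It reaches the Renner monoid through the Munn representation, and
so depends on the theorem, quoted from \cite[Proposition 11.1]{Putcha}, that
this monoid is fundamental.

Our purpose is to show that the argument for $M_n(k)$ works in general, with
weight spaces in place of axes. The outcome is Theorem \ref{main} below. One
of the two maps records where the weight spaces go, and the other is
restriction to $\sigma$, so both are visibly surjective homomorphisms.
Injectivity is settled for the first by the fact that a maximal torus is its
own centralizer, and for the second by evaluating the facet normals on a dual
basis. All we quote about algebraic monoids is that they are monoids of
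matrices. The dual basis argument also repairs a step in \cite{EF}; see
Example \ref{pyramid}.

Renner monoids have been pictured in similar ways elsewhere: by Everitt and
Fountain in the sequel \cite{EF2}, by Li, Li and Cao \cite{LLC} as partial
permutations of the vertices of a polytope, and recently by Mayeux
\cite[Theorem 6.1]{Mayeux} as graphs of Weyl group elements over faces. This
last result, which we know only through its statement, amounts to the first
assertion of the Everitt--Fountain theorem. All three assume a zero. Our
tools are also familiar, and their sources are indicated as they appear. The
contribution is the short route through them.

Notation is fixed in \S\ref{partial}. The convex geometry occupies
\S\ref{cones} and the algebraic groups \S\ref{renner}, where the theorem is
proved. Besides this theorem, \cite{EF} singles out two order formulae as
main results. One is (\ref{order}) below, and the other is proved among the
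complements in \S\ref{complements}. For those two the arguments are the
standard ones.

\section{Monoids of partial permutations}\label{partial}

Groups and monoids act on the right. Let $W$ be a finite group of
permutations of a set $V$. For $w\in W$ and $X\subset V$, write $w_X$ for the
restriction of $w$ to $X$, $\ve_X$ for the identity map of $X$, and $W_X$ for
the \emph{isotropy group} of elements fixing $X$ pointwise. Thus $w_X=w'_Y$
exactly when $X=Y$ and $w'w^{-1}\in W_X$, and partial maps compose by the
rule
\begin{equation}\label{product}
w_X\,w'_Y=(ww')_{X\cap Yw^{-1}}.
\end{equation}

\begin{definition}[\cite{EF}]
A \emph{system} in $V$ for $W$ is a $W$-invariant family $\cS$ of subsets
that contains $V$ and is closed under finite intersections. Its monoid is
$M(W,\cS)=\{w_X\mid w\in W,\ X\in\cS\}$. This is a \emph{reflection monoid}
when $V$ is a vector space, $W$ is generated by reflections and $\cS$
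consists of subspaces.
\end{definition}

The elements with domain $X$ correspond to the cosets of $W_X$. For a finite
system this gives the first order formula of \cite{EF},
\begin{equation}\label{order}
|M(W,\cS)|=\sum_{X\in\cS}[W:W_X].
\end{equation}

\section{Two monoids for a polyhedral cone}\label{cones}

Let $A$ be a finite spanning set of a real vector space $V$, and $\sigma$ the
cone of its non-negative linear combinations. The cone is \emph{simplicial}
if it can be generated by linearly independent vectors. Write $\FF(\sigma)$
for the set of faces, $\sigma$ included, and $\langle Y\rangle$ for the
linear span of $Y\subset V$. For each facet (face of codimension one) choose
a linear form that is non-negative on $\sigma$ and whose kernel is the span
of the facet. Call these forms $u_1,\ldots,u_m$ the \emph{facet normals}. We
use the following elementary facts, for which see \cite[\S1.2]{Fulton}.

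\begin{description}
\item[(C1).] An intersection of faces is a face. A face $\tau$ is generated
by $A\cap\tau$, and $\langle\tau\rangle\cap\sigma=\tau$.
\item[(C2).] The cone is defined by the inequalities $u_i\geq0$, none of
which is redundant. A face is cut out of $\sigma$ by the $u_i$ that vanish
on it.
\item[(C3).] If $\tau$ is the smallest face containing a given point of
$\sigma$, then that point is a linear combination of $A\cap\tau$ with every
coefficient positive.
\end{description}

Let $\cS(\sigma)$ consist of all intersections of the subspaces
$\langle\tau\rangle$, $\tau\in\FF(\sigma)$. If a finite group
$W\subset GL(V)$ preserves $\sigma$, then $\cS(\sigma)$ is a system in $V$
and $\FF(\sigma)$ is a system in $\sigma$.

\begin{proposition}\label{restriction}
Restriction to $\sigma$, that is $w_X\mapsto w_{X\cap\sigma}$, is a
surjective homomorphism $M(W,\cS(\sigma))\to M(W,\FF(\sigma))$. It is
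injective if and only if the facet normals are linearly independent.
\end{proposition}

\begin{proof}
Restriction to an invariant subset respects composition, and by (C1) the sets
$X\cap\sigma$ are precisely the faces. This is the first assertion.
Injectivity is equivalent to
\begin{equation}\label{span}
X=\langle X\cap\sigma\rangle\quad\text{for all }X\in\cS(\sigma).
\end{equation}
Indeed, $\ve_X$ and $\ve_{\langle X\cap\sigma\rangle}$ always have the same
restriction, while under (\ref{span}) every $w_X$ is recovered from its
restriction by linearity.

If the $u_i$ are independent, take them as the first $m$ coordinates on $V$,
so that $\sigma=\R_{\geq0}^m\times\R^{\dim V-m}$. Each $X\in\cS(\sigma)$ is
obtained by setting some of these $m$ coordinates to zero, and (\ref{span})
holds.

Conversely, assume (\ref{span}), and let $u_1,\ldots,u_d$ be a maximal
independent set of normals. For $i\leq d$, the subspace
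$X_i=\bigcap_{j\leq d,\,j\neq i}\ker u_j$ lies in $\cS(\sigma)$, and $u_i$ is
not identically zero on it. So there is a $v_i\in X_i\cap\sigma$ with
$u_i(v_i)=1$. Any further normal $u=\sum_{i\leq d}c_iu_i$ would have
$c_i=u(v_i)\geq0$ for all $i$, making the inequality $u\geq0$ redundant.
Hence $d=m$.
\end{proof}

\section{Weight spaces and Renner monoids}\label{renner}

Let $k$ be an algebraically closed field of any characteristic. We need three
textbook facts about a connected reductive group $\G$ over $k$; see
\cite[\S\S1, 11, 13, 14]{Borel}.

\begin{description}
\item[(G1).] The centralizer of a torus in $\G$ is connected and reductive.
A maximal torus is its own centralizer.
\item[(G2).] The image of $\G$ under a morphism of linear algebraic groups is
closed, connected and reductive. Maximal tori of $\G$ map onto maximal tori
of the image.
\item[(G3).] If $B$ is a Borel subgroup and $Y$ is a closed $B$-stable subset
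of a $\G$-variety, then the union of the $\G$-translates of $Y$ is closed,
as $\G/B$ is complete.
\end{description}

Now let $\M$ be a \emph{reductive monoid}: an irreducible affine algebraic
monoid whose group of units $\G$ is reductive. As in \cite{EF}, we take $\M$
to be a closed submonoid of $\mathrm{End}(U)$ for a finite dimensional space
$U$, so that $\G=\M\cap GL(U)$ is connected and dense in $\M$
\cite[Chapter 3]{Putcha}. Let $T\subset\G$ be a maximal torus with normalizer
$N$ and character group $\XXX(T)$, written additively. Bars denote Zariski
closure in $\M$. The \emph{Renner monoid} \cite{Renner} is $R_\M=\ov N/T$,
the set of cosets $xT$ with the multiplication induced from $\ov N$.

The Weyl group $W=N/T$ acts faithfully on $V=\XXX(T)\otimes\R$ as a
reflection group, by $(\chi w)(t)=\chi(ntn^{-1})$ for $w=nT$. Decompose $U$
into its non-zero weight spaces for $T$. Then
\begin{equation}\label{weights}
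U=\bigoplus_{\chi\in A}U_\chi,\qquad U_\chi\,n=U_{\chi w}.
\end{equation}
The set $A$ of weights is $W$-invariant, and it spans $V$ because $T$ acts
faithfully on $U$.

\begin{definition}[\cite{EF}]\label{cone}
The \emph{cone of $\M$} is the cone $\sigma\subset V$ generated by $A$. With
$\cS_\M=\cS(\sigma)$, the \emph{reflection monoid of $\M$} is $M(W,\cS_\M)$.
\end{definition}

Scale each facet normal so that it maps $\XXX(T)$ onto $\mathbb Z$. The
normals are then permuted by $W$. For a face $\tau$, let $u_\tau$ be the sum
of the normals vanishing on $\tau$, and let $\lambda_\tau:k^*\to T$ be the
one-parameter subgroup with
\[
\chi(\lambda_\tau(c))=c^{\,u_\tau(\chi)}\qquad(\chi\in\XXX(T)).
\]
By (C2), $u_\tau$ is zero on the weights in $\tau$ and positive on the other
weights. So the fixed space of $\lambda_\tau(k^*)$ is
$U_\tau=\bigoplus_{\chi\in A\cap\tau}U_\chi$. Putting $c=0$ shows that
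$\ov T$ contains the projection $e_\tau$ onto $U_\tau$ along the other weight
spaces.

The first lemma is the usual correspondence between torus orbits and faces.
It belongs to the background assumed in \cite{EF}, and we include the usual
proof.

\begin{lemma}\label{closure}
$\ov N=\{e_\tau n\mid\tau\in\FF(\sigma),\ n\in N\}$.
\end{lemma}

\begin{proof}
As $N/T$ is finite, $\ov N=\ov TN$. So it suffices to write a given
$d\in\ov T$ as $e_\tau t$ with $t\in T$. Now $d$ acts on each $U_\chi$ by a
scalar $d_\chi$. Let $J=\{\chi\in A\mid d_\chi\neq0\}$, and let $\tau$ be the
smallest face containing $\sum_{\chi\in J}\chi$, so that $J\subset\tau$. The
coefficients in (C3) can be chosen rational, giving
$p\sum_{\chi\in J}\chi=\sum_{\chi\in A\cap\tau}a_\chi\chi$ for positive
integers $p,a_\chi$. The equation
\[
\prod_{\chi\in J}x_\chi^{\,p}=\prod_{\chi\in A\cap\tau}x_\chi^{\,a_\chi}
\]
holds for all $x\in T$, hence for $x=d$, and this forces $J=A\cap\tau$. Thus
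$d=e_\tau d$, and $d|_{U_\tau}$ is an invertible element of the closure of
$T|_{U_\tau}$. That group is closed in $GL(U_\tau)$ by (G2), so $d=e_\tau t$
for some $t\in T$.
\end{proof}

The next lemma is the heart of the matter.

\begin{lemma}\label{key}
If $w=nT$ fixes the face $\tau$ pointwise, then $e_\tau n\in e_\tau T$.
\end{lemma}

\begin{proof}
Since $w$ permutes the facets containing $\tau$, it fixes $u_\tau$. So $n$
lies in the centralizer $L$ of $\lambda_\tau(k^*)$ in $\G$. The group $L$
contains $T$ and preserves the fixed space $U_\tau$. By (G1) and (G2),
$L|_{U_\tau}$ is a connected reductive group with maximal torus
$T|_{U_\tau}$. By (\ref{weights}), $n$ preserves each weight space in
$U_\tau$, so $n|_{U_\tau}$ centralizes this torus. By (G1) it belongs to it.
\end{proof}

The projections $e_\tau$, and Levi subgroups acting on $U_\tau$, appear in
Timashev's description of orbits \cite[\S9]{Timashev}. The map
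$L\to L|_{U_\tau}$ stands in for Putcha's map from the centralizer of an
idempotent $e$ onto the units of $e\M e$ \cite{Putcha}, and such centralizers
are related to one-parameter subgroups in \cite{Brion}. Stabilizers are
computed by a different method, using root groups and weight strings, in
\cite{LLM}. The canonical choice of $\lambda_\tau$ puts $n$ in $L$ at once,
and this is why none of that theory is needed here.

\begin{proposition}\label{identify}
The rule $e_\tau n\mapsto w_\tau$, where $w=nT$, induces an isomorphism
$R_\M\to M(W,\FF(\sigma))$.
\end{proposition}

\begin{proof}
The matrix $e_\tau n$ carries $U_\chi$ onto $U_{\chi w}$ if $\chi\in\tau$,
and annihilates it otherwise. It therefore determines $A\cap\tau$ and the
effect of $w$ there, hence $w_\tau$ by (C1). With Lemma \ref{closure}, the
rule thus defines a surjection $\ov N\to M(W,\FF(\sigma))$, constant on
cosets of $T$. It is a homomorphism by (\ref{product}), since (\ref{weights})
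gives $e_\tau n\,e_\kappa n'=e_{\tau\cap\kappa w^{-1}}nn'$.

If $e_\tau n$ and $e_\kappa n'$ have the same image, then $\kappa=\tau$ and
$n'n^{-1}T$ fixes $\tau$ pointwise. By Lemma \ref{key},
$e_\tau n'\in e_\tau Tn=e_\tau nT$. So the fibres are exactly the cosets.
\end{proof}

A zero has played no part so far. It enters only through the following well
known fact.

\begin{lemma}\label{zero}
If $\M$ has a zero $z$, then $\{0\}$ is a face of $\sigma$.
\end{lemma}

\begin{proof}
Choose a Borel subgroup $B\supset T$, and a basis of $U$ making $B$
triangular and $T$ diagonal. By (G3), $\M=\G\ov B$. If $z=gb$ accordingly,
then $z=g^{-1}z=b\in\ov B$. Taking diagonal parts maps $B$ to $T$, so the
diagonal part $d$ of $z$ lies in $\ov T$. For all $t\in T$ we have $zt=z$,
hence $dt=d$, so $T$ acts trivially on the image of $d$. By the proof of
Lemma \ref{closure} this image is some $U_\tau$, and then $\tau=\{0\}$ by
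(C1).
\end{proof}

Putting the pieces together gives the theorem of \cite[\S7]{EF}, along with
its extension to monoids without a zero.

\begin{theorem}\label{main}
Suppose given:
\begin{itemize}
\item a reductive monoid $\M$, with Weyl group $W$ and Renner monoid $R_\M$;
\item its cone $\sigma$ and its reflection monoid $M(W,\cS_\M)$, as in
Definition \ref{cone}.
\end{itemize}
Then $R_\M\cong M(W,\FF(\sigma))$, and restriction to $\sigma$ gives a
homomorphism of $M(W,\cS_\M)$ onto $R_\M$. This is an isomorphism if and only
if the facet normals of $\sigma$ are linearly independent. When $\M$ has a
zero, it is an isomorphism if and only if $\sigma$ is simplicial.
\end{theorem}

\begin{proof}
Propositions \ref{restriction} and \ref{identify} give all but the last
sentence. If there is a zero, then $\bigcap\ker u_i=0$ by Lemma \ref{zero}
and (C2), so the normals span $V^*$. They are then independent exactly when
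they form a basis of $V^*$. This happens exactly when $\sigma$ is generated
by a basis of $V$, namely the dual one.
\end{proof}

\begin{example}
For $\M=M_n(k)$ the weight spaces are the coordinate axes and $\sigma$ is an
orthant, so all three monoids are $\II_n$. For $\M=SL_2(k)\times k$, which
has no zero, $\sigma$ is a half plane. There is a single facet normal, so the
three monoids again agree, although $\sigma$ is not simplicial.
\end{example}

\begin{example}\label{pyramid}
Let $\M$ be the closure of the torus $(k^*)^4$ acting on $k^5$ with weights
\[
(0,0,0,1),\quad(1,0,0,1),\quad(0,1,0,1),\quad(1,1,0,1),\quad(0,0,1,1).
\]
Then $\M$ has a zero and $\sigma$ is the cone on a square pyramid. Five
normals in four dimensions are dependent, so the homomorphism of Theorem
\ref{main} is not injective. In the arXiv version of \cite[\S7]{EF},
non-injectivity is deduced from the existence of two facets meeting only in
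the smallest face. Here any two facets share a ray, so that argument does not
cover this case.
\end{example}

\section{Complements}\label{complements}

Two further matters from \cite{EF} can be dealt with briefly. Neither is
needed for Theorem \ref{main}.

\subsection{Fundamental Renner monoids}

An inverse monoid is \emph{fundamental} if each element $a$ is determined by
the map $e\mapsto a^{-1}ea$ on idempotents. The result on which the original
proof depends now comes out as a consequence.

\begin{corollary}
If $\M$ has a zero, then $R_\M$ is fundamental.
\end{corollary}

\begin{proof}
In $M(W,\FF(\sigma))$ we have
$(w_\tau)^{-1}\ve_\kappa w_\tau=\ve_{(\kappa\cap\tau)w}$. Suppose that
$(\kappa\cap\tau)w=(\kappa\cap\tau')w'$ for all faces $\kappa$. Comparing
$\kappa=\sigma$ with $\kappa=\tau$ gives $\tau'\subset\tau$, so $\tau=\tau'$
by symmetry. Then $w'w^{-1}$ preserves each one-dimensional face of $\tau$,
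and fixes it pointwise because it has finite order. These faces generate
$\tau$, as $\{0\}$ is a face, and so $w_\tau=w'_\tau$.
\end{proof}

\subsection{Orders of Coxeter arrangement monoids}

Let $W$ be any finite reflection group of a Euclidean space $V$, and $\HH$
the system of all intersections of its reflecting hyperplanes. The order of
$M(W,\HH)$ is found in \cite[\S5]{EF} by quoting that isotropy groups are
parabolic, passing to the span of the roots, and using the Coxeter complex.
It is quicker to work with single vectors. The argument is the classical one
(see \cite[\S1.12]{Humphreys}, and \cite{BI} for the resulting bijection),
and we claim no improvement on those sources.

Fix a simple system $\Delta$ of roots. By \cite[\S\S1.3--1.5]{Humphreys},
$\Delta$ is linearly independent, each root is a combination of $\Delta$ with
coefficients of one sign, the reflections $s_\alpha$ $(\alpha\in\Delta)$
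generate $W$, and $\alpha$ is the only positive root made negative by
$s_\alpha$. The \emph{parabolic subgroups} are the conjugates of the groups
$P_I$ generated by $\{s_\alpha\mid\alpha\in I\}$, for $I\subset\Delta$.

\begin{lemma}\label{parabolic}
The isotropy groups $W_v$ of vectors $v\in V$ are exactly the parabolic
subgroups.
\end{lemma}

\begin{proof}
Choose $\rho$ with $(\rho,\alpha)=1$ for all $\alpha\in\Delta$. A vector $v$
maximizing $(v,\rho)$ in its orbit has $(v,\alpha)\geq0$ for all
$\alpha\in\Delta$. For any $v$ satisfying these inequalities, put
$I=\{\alpha\in\Delta\mid(v,\alpha)=0\}$. Every subset of $\Delta$ arises in
this way, so it suffices to show that $W_v=P_I$. Clearly $P_I\subset W_v$.

Let $w=s_1\cdots s_r$ be a shortest expression for a non-trivial $w\in W_v$,
with $s_i=s_{\alpha_i}$ and $\alpha_i\in\Delta$. The root
$\alpha_1s_2\cdots s_r$ is positive. For if the sign first changed at $s_j$,
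then $g=s_2\cdots s_{j-1}$ would send $\alpha_1$ to $\alpha_j$, and
$s_1gs_j=g$ would shorten the expression. Thus $\alpha_1w$ is negative, and
$0\leq(v,\alpha_1)=(v,\alpha_1w)\leq0$. So $\alpha_1\in I$, and $w\in P_I$ by
induction on $r$.
\end{proof}

\begin{theorem}[\cite{EF}]
$|M(W,\HH)|=\sum_P[W:P]$, where $P$ runs over the parabolic subgroups of $W$.
\end{theorem}

\begin{proof}
Let $X(v)$ be the intersection of the reflecting hyperplanes through $v$.
Every member of $\HH$ has this form, since a real vector space is not a
finite union of proper subspaces. By Lemma \ref{parabolic}, $W_v$ is
generated by reflections, so its fixed space is $X(v)$ and $W_{X(v)}=W_v$.
Taking isotropy groups and taking fixed spaces are therefore inverse
bijections between $\HH$ and the parabolic subgroups. Now apply
(\ref{order}).
\end{proof}

\begin{thebibliography}{99}

\bibitem{BI} H. Barcelo and E. Ihrig, \emph{Lattices of parabolic subgroups
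in connection with hyperplane arrangements}, J. Algebraic Combin. \textbf{9}
(1999), 5--24.

\bibitem{Borel} A. Borel, \emph{Linear algebraic groups}, 2nd ed., Graduate
Texts in Mathematics 126, Springer, 1991.

\bibitem{Brion} M. Brion, \emph{Local structure of algebraic monoids}, Mosc.
Math. J. \textbf{8} (2008), 647--666.

\bibitem{EF} B. Everitt and J. Fountain, \emph{Partial symmetry, reflection
monoids and Coxeter groups}, Adv. Math. \textbf{223} (2010), 1782--1814;
arXiv:0812.2789.

\bibitem{EF2} B. Everitt and J. Fountain, \emph{Partial mirror symmetry,
lattice presentations and algebraic monoids}, arXiv:1104.0090.

\bibitem{Fulton} W. Fulton, \emph{Introduction to toric varieties}, Annals of
Mathematics Studies 131, Princeton University Press, 1993.

\bibitem{Humphreys} J. E. Humphreys, \emph{Reflection groups and Coxeter
groups}, Cambridge University Press, 1990.

\bibitem{LLC} Zhuo Li, Zhenheng Li and Y. Cao, \emph{Representations of the
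Renner monoid}, arXiv:0812.1173.

\bibitem{LLM} Zhenheng Li, Zhuo Li and C. Mokler, \emph{Infinite-dimensional
reductive monoids associated to highest weight representations of Kac--Moody
groups}, arXiv:1511.07697.

\bibitem{Mayeux} A. Mayeux, \emph{Algebraic magnetism: on the poset of pure
magnets of some diagonalizable actions}, arXiv:2612.13807.

\bibitem{Putcha} M. S. Putcha, \emph{Linear algebraic monoids}, London Math.
Soc. Lecture Note Series 133, Cambridge University Press, 1988.

\bibitem{Renner} L. E. Renner, \emph{Analogue of the Bruhat decomposition for
algebraic monoids}, J. Algebra \textbf{101} (1986), 303--338.

\bibitem{Timashev} D. A. Timashev, \emph{Equivariant compactifications of
reductive groups}, arXiv:math/0207034.

\end{thebibliography}

\end{document}
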